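\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\half}{\tfrac12}
\allowdisplaybreaks

\begin{document}
\title{The Shanks--R\'enyi race problem for the number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the sums of $\omega(n)$, or of $\Omega(n)$, over the integers $n\le x$ in the reduced classes modulo $q$. Assuming only the Generalized Riemann Hypothesis, we determine for every $q$ which orderings of these sums hold on a set of positive lower density. We assume nothing about linear independence or simplicity of zeros, or about non-vanishing at the central point. The main step is to show that the limiting distribution of the race has full support. The method also applies to primes with any of a wide class of weights that are unbounded at the endpoint. For the weight $(\log(x/p))^{-\beta}$, it proves that all Rubinstein--Sarnak densities exist and are positive, for all but countably many $\beta\in(0,\frac12)$.
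\end{abstract}

\section{Introduction and statement of results}

Write $\omega(n)$ and $\Omega(n)$ for the number of primes dividing $n$, counted without and with multiplicity. Hardy and Ramanujan \cite{HR} proved that both have mean value $\log\log x+O(1)$ on $[1,x]$. Fix $q\ge3$, let $f=\omega$ or $\Omega$, and for a reduced class $a$ modulo $q$ put
\[
S_f(x;a):=\sum_{\substack{n\le x\\ n\equiv a \bmod q}}f(n).
\]
The main terms of these sums do not depend on $a$. Nevertheless, Martin conjectured from numerical data that $S_\omega(x;3)>S_\omega(x;1)$ for $q=4$ and all large $x$. Meng \cite{Meng} proved this inequality on a set of logarithmic density one. He assumed the Generalized Riemann Hypothesis (GRH) and the linear independence over $\mathbb Q$ of the ordinates of the zeros (LI). Gorodetsky \cite{Gor} removed LI and obtained natural density one. To state his result, put
\[
\kappa=\begin{cases}-1,&f=\omega,\\ +1,&f=\Omega,\end{cases}
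\qquad
B(a):=\sum_{\substack{\chi\ne\chi_0\\ \chi\text{ real}}}\chi(a)L(\half,\chi).
\]
He showed under GRH that $S_f(x;a)>S_f(x;b)$ for almost all $x$ whenever $\kappa B(a)>\kappa B(b)$.

These theorems treat the case in which a bias dominates the oscillation caused by the zeros. They do not cover two classes whose ratio is a square. The general question is which of the orderings
\begin{equation}\label{order}
S_f(x;a_1)>S_f(x;a_2)>\dots>S_f(x;a_r)
\end{equation}
occur, and here the oscillation itself has to be controlled.

For $\pi(x;q,a)$ this is the Shanks--R\'enyi race problem. Rubinstein and Sarnak \cite{RS} proved under GRH and LI that every ordering has a positive logarithmic density. Martin and Ng \cite{MN} weakened LI considerably, but they still need a supply of ordinates that take part in no rational relation. Devin \cite{Dev} obtained the existence of the densities under weaker conditions of this kind. Under GRH alone, Kaczorowski \cite{K93} proved that the class $1$ is first, and also that it is last, on sets of positive lower density, and he treated the modulus $5$ with the help of computation \cite{K95}. We know of no race governed by zeros of $L$-functions in which the orderings have been determined for all moduli without an independence hypothesis.

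In this paper we determine them for the number of prime factors. The \emph{lower density} of a set $P\subset[1,\infty)$ is $\liminf_{X\to\infty}X^{-1}\operatorname{meas}(P\cap[1,X])$. If it is positive, then so is the lower logarithmic density.

\begin{theorem}\label{thm-race}
Assume GRH. Let $q\ge3$, and let $a_1,\dots,a_r$ be distinct reduced classes modulo $q$. The set of $x$ satisfying \eqref{order} has positive lower density if
\begin{equation}\label{admissible}
\kappa B(a_1)\ge\kappa B(a_2)\ge\dots\ge\kappa B(a_r),
\end{equation}
and it has density zero otherwise.
\end{theorem}

The second assertion is Gorodetsky's, and the first is the new one. It shows that, for every modulus, the quadratic residues appear in every possible order. For a prime $q$ there are two cases. If $L(\frac12,(\frac{\cdot}{q}))\ne0$, the orderings of all classes that have positive lower density for $\omega$ are exactly the $((\frac{q-1}2)!)^2$ orderings in which the non-residues precede the residues. Otherwise all $(q-1)!$ orderings have positive lower density. So, under GRH, the density one form of Martin's bias modulo $q$ is equivalent to Chowla's non-vanishing conjecture for $(\frac\cdot q)$.

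Theorem \ref{thm-race} comes from a stronger statement. Put
\[
C(a):=\sum_{\substack{\chi\ne\chi_0\\ \chi\text{ real}}}\chi(a)\bigl(2L(\half,\chi)-L'(\half,\chi)\bigr).
\]
Using the main terms found in \cite{Meng}, define $E_f(x;a)$ by
\begin{equation}\label{def-E}
\phi(q)S_f(x;a)-\sum_bS_f(x;b)
=\kappa B(a)\frac{\sqrt x}{\log x}+\bigl(\kappa C(a)+E_f(x;a)\bigr)\frac{\sqrt x}{\log^2x}.
\end{equation}
The vector $E_f(x):=(E_f(x;a))_a$ lies in the hyperplane
$\Pi:=\{v\in\R^{\phi(q)}:\sum_av_a=0\}$.

\begin{theorem}\label{thm-support}
Assume GRH. For every non-empty open subset $U$ of $\Pi$, the set of $x$ with $E_f(x)\in U$ has positive lower density. In particular, the limiting logarithmic distribution of $E_f$ has support $\Pi$.
\end{theorem}

We also prove an oscillation theorem of Littlewood's type. For primes, Littlewood's method \cite{Lit} requires one of the two classes to be $1$. Here any two classes are allowed.

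\begin{theorem}\label{thm-osc}
Assume GRH. For any two distinct reduced classes $a,b$ modulo $q$,
\[
\liminf_{x\to\infty}\frac{E_f(x;a)-E_f(x;b)}{(\log\log\log x)^2}<0<
\limsup_{x\to\infty}\frac{E_f(x;a)-E_f(x;b)}{(\log\log\log x)^2}.
\]
\end{theorem}

Our method reaches the primes themselves if those very close to $x$ receive extra weight. Call a function $w:(0,\infty)\to(0,\infty)$ a \emph{singular weight} if it is continuous, non-increasing, unbounded, Lipschitz on $[1,\infty)$, and satisfies $w(u)\ll1+u^{-\beta}$ for some $\beta\in(0,\frac12)$. Put
\[
\pi_w(x;q,a):=\sum_{\substack{p<x\\ p\equiv a\bmod q}}w\Bigl(\log\frac xp\Bigr).
\]

\begin{theorem}\label{thm-primes}
Assume GRH.

\emph{(i)} For every singular weight $w$, every $q\ge3$, and all distinct reduced classes $a_1,\dots,a_r$ modulo $q$, the set
\[
\{x:\ \pi_w(x;q,a_1)>\pi_w(x;q,a_2)>\dots>\pi_w(x;q,a_r)\}
\]
has positive lower density.

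\emph{(ii)} For $w(u)=u^{-\beta}$ and all but countably many $\beta\in(0,\frac12)$, every one of these sets has a logarithmic density, and it is positive.
\end{theorem}

In (i) the weight may equal $1$ outside an arbitrarily short interval $(0,\epsilon)$, and it may tend to infinity arbitrarily slowly. The classical case $w=1$ is not covered. We also do not prove Martin's inequality for all large $x$, nor that the sets in Theorem \ref{thm-race} always have a logarithmic density.

A proof of GRH for Dirichlet $L$-functions has recently been announced; see Liu's account \cite{Liu} of work of Alp\"oge and Sernau. We keep GRH as a hypothesis. Granting that proof, all our results are unconditional.

The idea is as follows. The function $E_f(e^y)$ is close in mean square to an almost periodic sum over zeros $V(y)$. Any value that $V$ approaches on a set of positive measure, however small, therefore recurs with positive density. This principle underlies the work of Anderson and Stark \cite{AS} and of Kaczorowski \cite{K93,K95}. For primes, the sum over zeros is locally unbounded only at $y=0$, in the direction of the class $1$. Our $V$ is unbounded at $y=\log m$ for \emph{every} $m\ge2$ coprime to $q$, in the direction of the class of $m$. This reflects Fujii's formula for $\sum\zeta'(\rho)m^\rho$ and its analogues (see \cite{PC} and the references there); we prove the uniform version that we need directly. The new step is to iterate. A value of $V$ recurs near some large $m$ in any class we choose. The singularity at $m$ then moves that class by any prescribed amount relative to the others, and the new value recurs in its turn.

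In Section \ref{sec-proof} we prove Theorems \ref{thm-race}--\ref{thm-osc}. In Section \ref{sec-other} we prove Theorem \ref{thm-primes}, and we solve the race problem for the integers $n\le x$ with no prime factor above $x^\theta$, where $\frac12\le\theta<1$.

\section{Proof of Theorems}\label{sec-proof}

From now on we assume GRH. The letter $\chi$ denotes a non-principal character modulo $q$, and $\rho=\frac12+i\gamma$ runs over the zeros of $L(s,\chi)$ with positive real part, counted with multiplicity. We write $s=\sigma+it$ and $\tau=|t|+2$, and $\langle x\rangle$ is the distance from $x$ to $\mathbb Z$. Implied constants may depend on $q$, $\epsilon$ and other fixed data. We use the following standard estimates (see \cite[Chapters 10, 12 and 13]{MV}):
\begin{gather}
\#\{\rho:|\gamma-t|\le1\}\ll\log\tau,\label{F1}\\
L^{(j)}(s,\chi)\ll\tau^{\max(0,1/2-\sigma)+\epsilon}\qquad(\sigma\ge\tfrac1{10},\ j=0,1,2),\label{F2}\\
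\frac{L'}{L}(s,\chi)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log\tau)\qquad(\tfrac1{10}\le\sigma\le2),\label{F3}\\
\sum_{k\le u}\Lambda(k)\chi(k)k^{it}\ll u^{1/2+\epsilon}\tau^\epsilon,\qquad
\psi(u;q,b)=\frac u{\phi(q)}+O(u^{1/2+\epsilon})\qquad(u\ge1).\label{F4}
\end{gather}
The first bound in \eqref{F4} follows from \eqref{F3} and Perron's formula.

Let $\widetilde g(s):=\int_0^\infty g(x)x^{-s-1}\,dx$ be the Mellin transform. We use the two norms
\[
\|g\|_\St^2:=\sup_{Y\in\R}\int_Y^{Y+1}|g(y)|^2dy,\qquad
\|g\|_*^2:=\int_0^\infty|g(x)|^2\frac{dx}{x^{6/5}}=\frac1{2\pi}\int_\R|\widetilde g(\tfrac1{10}+it)|^2dt,
\]
where the last equality is Plancherel's theorem. Finally, we write
\[
g_1(x)\simeq g_2(x)\qquad\text{if}\qquad\int_2^\infty|g_1(x)-g_2(x)|^2\,\frac{dx}x<\infty .
\]

\subsection{Almost periodicity and explicit formulas}

The \emph{essential range} of a measurable function $V$ on $\R$ is the set of $v$ such that $\{y:|V(y)-v|<\epsilon\}$ has positive measure for every $\epsilon>0$. It is never empty. Let $\GG$ be the closure of $\{(e^{i\gamma y})_\gamma:y\in\R\}$ in a product of unit circles, one for each distinct ordinate of $\prod_\chi L(s,\chi)$. We give $\GG$ its Haar probability measure. Our first lemma is of a standard type.

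\begin{lem}\label{lem-ap}
Let $c(\rho,\chi)\ll|\rho|^{-\alpha}$ be vectors in a fixed $\mathbb C^n$, where $\alpha>\frac12$. The sums
\[
V_T(y):=\sum_\chi\sum_{|\gamma|\le T}c(\rho,\chi)e^{i\gamma y}
\]
converge to a function $V$ with $\|V-V_T\|_\St\ll T^{1/2-\alpha}\log T$ for $T\ge2$. Suppose that $E(x)\simeq V(\log x)$. Then:

\emph{(i)} If $v$ is in the essential range of $V$ and $\epsilon>0$, the set $\{x:|E(x)-v|<\epsilon\}$ has positive lower density.

\emph{(ii)} $E$ has a limiting logarithmic distribution. It is the law of the series $\sum c(\rho,\chi)z_\gamma$, $z\in\GG$, which converges in $L^2(\GG)$.
\end{lem}

\begin{proof}
Majorize the indicator function of $[Y,Y+1]$ by a multiple of a translated Fej\'er kernel whose Fourier transform is supported in $[-1,1]$. By \eqref{F1}, for $T'>T$,
\[
\|V_{T'}-V_T\|_\St^2\ll\sum_{\substack{|\gamma_1|,|\gamma_2|>T\\|\gamma_1-\gamma_2|\le1}}|\gamma_1\gamma_2|^{-\alpha}\ll T^{1-2\alpha}\log^2T .
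\]
This gives the convergence. For (ii), apply the Kronecker--Weyl theorem to bounded Lipschitz functions of $V_T$, and let $T\to\infty$.

For (i), choose a set $Y_0$ inside a unit interval, of measure $4c>0$, on which $|V-v|<\epsilon/3$. Each $V_T$ is a trigonometric polynomial, hence uniformly almost periodic. Taking $T$ large, we find $H$ such that every interval of length $H$ contains an $h$ with
$\|V(\cdot+h)-V\|_\St^2\le c\epsilon^2/9$.
Then $|V-v|<2\epsilon/3$ on $Y_0+h$, outside a set of measure at most $c$. If $h$ is large, then also $|E(e^y)-V(y)|<\epsilon/3$ on $Y_0+h$, outside a set of measure at most $c$. So, for all large $X$, the inequality $|E(x)-v|<\epsilon$ holds on a subset of $[Xe^{-H-1},X]$ of measure at least $2cXe^{-H-1}$.
\end{proof}

Next we give a mean square form of Weil's explicit formula. A \emph{test function} is a locally square integrable and almost everywhere differentiable function $G$ on $(0,\infty)$ that vanishes on $(0,1]$, is $O(\log x)$ for $x\ge2$, and satisfies $\widetilde G(s)\ll\tau^{-\alpha}$ in $\frac1{10}\le\sigma\le2$ for some $\alpha>\frac12$. Let $\chi^*$ be the primitive character inducing $\chi$, and put $\fa=(1-\chi(-1))/2$. Define
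\begin{gather*}
A_\chi(x):=\sum_k\Lambda(k)\chi(k)G(x/k),\qquad
V_\chi(y):=-\sum_\rho\widetilde G(\rho)e^{i\gamma y},\\
D_{\chi,K}(x):=\sum_{k\le K}\frac{\Lambda(k)\overline\chi(k)}kG(kx).
\end{gather*}

\begin{lem}\label{lem-weil}
Let $G$ be a test function. For almost all $x\ge1$,
\begin{equation}\label{weil}
\sqrt x\,V_\chi(\log x)=A_\chi(x)+D_\chi(x)+Z_\chi(x).
\end{equation}
Here $\|D_\chi-D_{\chi,K}\|_*\ll K^{-2/5+\epsilon}$ for $K\ge1$, and, with a constant $c_\chi$,
\begin{align}
Z_\chi(x)={}&c_\chi G(x)+\sum_{k\mid q^\infty}\Lambda(k)\Bigl(\chi^*(k)G(x/k)+\frac{\overline{\chi^*}(k)}kG(kx)\Bigr)\nonumber\\
&+\int_0^\infty\frac{e^{-\fa u}G(xe^{-u})+e^{-(1+\fa)u}G(xe^u)-2e^{-2u}G(x)}{1-e^{-2u}}\,du.\label{def-Z}
\end{align}
Moreover, $A_\chi(x)/\sqrt x\simeq V_\chi(\log x)$.
\end{lem}

\begin{proof}
On $\sigma=2$ we have $\widetilde A_\chi(s)=-\frac{L'}L(s,\chi)\widetilde G(s)$. Integrate $x^s$ times this function around the rectangle with vertices $\frac1{10}\pm iT$ and $2\pm iT$. Let $T\to\infty$ in such a way that $\pm T$ stays at distance $\gg1/\log T$ from all ordinates. By \eqref{F3} the horizontal sides contribute $O(x^2T^{-\alpha}\log^2T)$. The vertical sides and the sum of the residues converge locally in $L^2$, by Plancherel's theorem and Lemma \ref{lem-ap}. Hence $\sqrt xV_\chi(\log x)-A_\chi(x)$ agrees for almost all $x\ge1$ with the inverse Mellin transform of $\frac{L'}L(s,\chi)\widetilde G(s)$ on $\sigma=\frac1{10}$. This inverse transform has finite norm $\|\cdot\|_*$, which proves the last assertion.

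We now use the functional equation of $L(s,\chi^*)$ and Gauss's formula
\[
-\frac12\frac{\Gamma'}\Gamma\Bigl(\frac z2\Bigr)=-\frac{\Gamma'(1)}2+\int_0^\infty\frac{e^{-zu}-e^{-2u}}{1-e^{-2u}}\,du\qquad(\Re z>0).
\]
On $\sigma=\frac1{10}$ they give
\begin{align*}
\frac{L'}L(s,\chi)=-\frac{L'}L(1-s,\overline\chi)&+c_\chi+\sum_{k\mid q^\infty}\Lambda(k)\bigl(\chi^*(k)k^{-s}+\overline{\chi^*}(k)k^{s-1}\bigr)\\
&+\int_0^\infty\frac{e^{-(s+\fa)u}+e^{-(1-s+\fa)u}-2e^{-2u}}{1-e^{-2u}}\,du .
\end{align*}
By \eqref{F4} and partial summation, the first term on the right equals
\[
\sum_{k\le K}\Lambda(k)\overline\chi(k)k^{s-1}+O(K^{-2/5+\epsilon}\tau^\epsilon).
\]
Since $\lambda^s\widetilde G(s)$ is the transform of $G(\lambda x)$, this term produces a function $D_\chi$ with the stated property.

The other terms produce $Z_\chi$. Indeed, if the integrals here and in \eqref{def-Z} are restricted to $u\ge u_0>0$, this follows from absolute convergence. As $u_0\to0$, the restricted integrals here converge pointwise and are uniformly $O(\log\tau)$. So the corresponding functions converge in $\|\cdot\|_*$. They also converge to \eqref{def-Z} at every point where $G$ is differentiable.
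\end{proof}

For the rest of Section \ref{sec-proof} we take
\[
G(x)=\sum_{n\le x}\chi(n)\log n,\qquad\widetilde G(s)=-\frac{L'(s,\chi)}s .
\]
By partial summation and \eqref{F2}, this is a test function. We get
\[
A_\chi(x)=\sum_{n\le x}\chi(n)(\Lambda*\log)(n),\qquad
V_\chi(y)=\sum_\rho\frac{L'(\rho,\chi)}\rho e^{i\gamma y}.
\]
Note that $0\le(\Lambda*\log)(n)\le\log^2n$ and $L'(\rho,\chi)/\rho\ll|\rho|^{-1+\epsilon}$. Define vectors indexed by the reduced classes $a$:
\begin{equation}\label{vectors}
A:=\Bigl(\sum_\chi\overline\chi(a)A_\chi\Bigr)_a,\qquad
V:=\Bigl(\sum_\chi\overline\chi(a)V_\chi\Bigr)_a,\qquad
d_b:=\Bigl(\sum_\chi\overline\chi(a)\chi(b)\Bigr)_a .
\end{equation}
Pairing $\chi$ with $\overline\chi$ shows that they are real, and by orthogonality they lie in $\Pi$. For a reduced class $b$, the vector $d_b$ has coordinate $\phi(q)-1$ at $b$ and $-1$ elsewhere. So the $d_b$ span $\Pi$, and their sum is zero.

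The next lemma is a form of Meng's formula \cite[Theorems 1 and 2]{Meng} that needs neither simple zeros nor $L(\frac12,\chi)\ne0$.

\begin{lem}\label{lem-meng}
We have $E_f(x)\simeq A(x)/\sqrt x\simeq V(\log x)$.
\end{lem}

\begin{proof}
The second relation is in Lemma \ref{lem-weil}. For the first, let $H^2$ be the space of holomorphic functions on $\sigma>\frac12$ whose $L^2$ norms on vertical lines are bounded, and let $\equiv$ denote equality modulo $H^2$. By the Paley--Wiener theorem, every element of $H^2$ is the Mellin transform of a function $g$ supported on $[1,\infty)$ with $g(x)/\sqrt x\simeq0$.

Put $\psi_f(x,\chi)=\sum_{n\le x}\chi(n)f(n)$, $L=L(s,\chi)$, $M=L/s$ and $N=\log L(2s,\chi^2)$. Comparing Euler products, we see that the Mellin transform of $\psi_f(x,\chi)$ is
\[
M\cdot\Bigl(\log L+\frac\kappa2N+Q_f\Bigr),
\]
where $Q_f$ is a Dirichlet series that converges absolutely for $\sigma>\frac13$. The transform of $\psi_f(x,\chi)\log^2x$ is the second derivative of this function.

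By \eqref{F2}, each of $M$, $M'$, $M''$ is $O(\tau^\epsilon/|s|)$ for $\sigma>\frac12$. Hence $(MQ_f)''\equiv0$. Integrating \eqref{F3} shows that the integral of $|\log L|^2$ over a vertical unit segment at height $t$ is $O(\log^2\tau)$, uniformly for $\sigma>\frac12$. Therefore
\[
(M\log L)''=\frac{L'^2}{sL}+M''\log L-\frac{L'}{s^2}+\Bigl(\frac{L'}s\Bigr)'\equiv\frac{L'^2}{sL}=\widetilde A_\chi .
\]

Let $\iota_\chi=1$ if $\chi$ is real, and $\iota_\chi=0$ otherwise. The function $N+\iota_\chi\log(s-\frac12)$ is holomorphic at $s=\frac12$. Away from that point, $N,N',N''\ll\log\tau$ in $\sigma>\frac12$. It follows that
\[
\frac12(MN)''\equiv\frac{\iota_\chi}2\Bigl(\frac{M(\frac12)}{(s-\frac12)^2}-\frac{M'(\frac12)}{s-\frac12}\Bigr)
=\iota_\chi\Bigl(\frac{L(\frac12,\chi)}{(s-\frac12)^2}+\frac{2L(\frac12,\chi)-L'(\frac12,\chi)}{s-\frac12}\Bigr).
\]
By uniqueness of Mellin transforms,
\[
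\frac{\log^2x}{\sqrt x}\psi_f(x,\chi)\simeq
\kappa\iota_\chi\bigl(L(\half,\chi)\log x+2L(\half,\chi)-L'(\half,\chi)\bigr)+\frac{A_\chi(x)}{\sqrt x}.
\]
The left side of \eqref{def-E} equals $\sum_\chi\overline\chi(a)\psi_f(x,\chi)$, so the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm-race}, \ref{thm-support} and \ref{thm-osc}}

Although $A(x)/\sqrt x$ and $V(\log x)$ are close in mean square, they are far apart very near the integers. The following lemma describes the difference. We prove it in Section \ref{sec-lemma}.

\begin{lem}\label{lem-sing}
Let $m\ge2$ be an integer coprime to $q$, let $0<\eta\le\frac14$, and put $\ell=\log(1/\eta)$ and $I^\pm=\{m\pm u:\eta\le u\le2\eta\}$. For either sign, uniformly in $m$ and $\eta$,
\[
\biggl(\frac1\eta\int_{I^\pm}\Bigl|\sqrt x\,V(\log x)-A(m)\mp\frac{\ell^2}4d_m\Bigr|^2dx\biggr)^{1/2}
\ll(\ell+\log m)\log m+m^{3/5}\eta^{1/20}.
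\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-support}]
Let $\cR\subset\Pi$ be the essential range of $V$. We claim that
\begin{equation}\label{move}
v\in\cR\quad\Longrightarrow\quad v+\lambda d_b\in\cR
\end{equation}
for every reduced class $b$ and every real $\lambda\ne0$.

Fix $v$, $b$, $\lambda$ and $\epsilon>0$. By Lemma \ref{lem-ap}(i), applied with $E(x)=A(x)/\sqrt x$, there are arbitrarily large $x_0$ with $|A(x_0)/\sqrt{x_0}-v|<\epsilon$. Choose an integer $m\equiv b\bmod q$ with $|m-x_0|\le q$. Then $A(m)=A(x_0)+O(\log^2m)$. Hence, for large $x_0$,
\[
|A(m)/\sqrt m-v|<2\epsilon .
\]
Apply Lemma \ref{lem-sing} with the sign of $\lambda$ and with $\ell=2|\lambda|^{1/2}m^{1/4}$. Then $\pm\ell^2/4=\lambda\sqrt m$, and the bound in the lemma is $O_\lambda(m^{1/4}\log m)$. By Chebyshev's inequality,
\[
\sqrt x\,V(\log x)=A(m)+\lambda\sqrt m\,d_b+O_\lambda(m^{1/4}\log m)
\]
on at least half of $I^\pm$. If $m$ is large, we obtain $|V(\log x)-v-\lambda d_b|<3\epsilon$ on a set of positive measure. As $\epsilon$ was arbitrary, \eqref{move} follows.

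The set $\cR$ is non-empty and the $d_b$ span $\Pi$. So repeated use of \eqref{move} gives $\cR=\Pi$. Lemmas \ref{lem-ap} and \ref{lem-meng} now give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-race}]
Suppose that \eqref{admissible} holds. Let $U$ be the set of $v\in\Pi$ with
\[
\kappa C(a_1)+v_{a_1}>\dots>\kappa C(a_r)+v_{a_r}.
\]
This set is open. It is non-empty because the inequalities are unchanged when a constant is added to all coordinates. By \eqref{def-E}, the ordering \eqref{order} holds whenever $E_f(x)\in U$, so Theorem \ref{thm-support} applies.

If \eqref{admissible} fails, then \eqref{order} forces $|E_f(x)|\gg\log x$ for large $x$. Lemmas \ref{lem-ap} and \ref{lem-meng} give $\int_X^{2X}|E_f(x)|^2dx\ll X$. So \eqref{order} holds on a subset of $[X,2X]$ of measure $O(X/\log^2X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-osc}]
Fix a sign and an integer $m\ge2$ with $m\equiv a\bmod q$. Let $g$ be the $a$-coordinate of $V$ minus its $b$-coordinate, and let $\eta\to0$. By Lemma \ref{lem-sing}, there is a set $Y_0\subset(\log m-\frac12,\log m+\frac12)$ of measure $\gg\eta$ on which $\pm g\ge c\ell^2$. Here $c>0$ is independent of $\eta$.

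Put $T=\lceil\eta^{-2}\rceil$, and let $n\ll T\log T$ be the number of ordinates with $|\gamma|\le T$, for all $\chi$ together. Divide $(\R/\mathbb Z)^n$ into $T^n$ cubes of side $1/T$. One of them contains the point $(h\gamma/2\pi)_\gamma$ for at least $T+1$ integers $h\in[0,T^{n+1}]$. Taking differences, we obtain $T$ distinct integers $h\in[1,T^{n+1}]$ with $\langle h\gamma/2\pi\rangle\le1/T$ for all $|\gamma|\le T$. For each of them, Lemma \ref{lem-ap} gives
\[
\|V(\cdot+h)-V\|_\St\ll T^{-1/2+\epsilon}+\frac1T\sum_{|\gamma|\le T}|\rho|^{-1+\epsilon}=o(\eta^{1/2}).
\]
Hence $\pm g\ge c\ell^2-1$ on at least half of $Y_0+h$.

The sets $Y_0+h$ are disjoint, so this inequality holds on a subset of $[1,T^{n+1}+O(1)]$ of measure $\gg T\eta\to\infty$. By Lemma \ref{lem-meng}, the set of $y\ge1$ with $|E_f(e^y)-V(y)|>1$ has finite measure. So for small $\eta$ there is an $x\ge e$ with $\log x\le T^{n+1}+O(1)$ and
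\[
\pm\bigl(E_f(x;a)-E_f(x;b)\bigr)\ge c\ell^2-3 .
\]
Since $E_f$ is locally bounded, $x\to\infty$ as $\eta\to0$. Finally, $\log\log\log x\ll\log T\ll\ell$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-sing}}\label{sec-lemma}

We estimate the terms of \eqref{weil} for each $\chi$. Write $x=m+\xi\in I^\pm$, so that $\eta\le|\xi|=\langle x\rangle\le2\eta$. We may assume that $\xi$ is irrational. First,
\begin{equation}\label{est-A}
A_\chi(x)=A_\chi(m)+O(\log^2m).
\end{equation}

Since $G(u)\ll\log 2u$ for $u\ge1$, the terms on the first line of \eqref{def-Z} are $O(\log^2m)$. So is the part of the integral with $u\ge1$. For $u\le\eta/(3x)$ we have $G(xe^{\pm u})=G(x)$, and the integrand is $O(\log m)$. For $\eta/(3x)\le u\le1$ it is $O(u^{-1}\log m)$. Thus
\begin{equation}\label{est-Z}
Z_\chi(x)\ll(\ell+\log m)\log m .
\end{equation}

Take $K=\eta^{-3/2}$. By Lemma \ref{lem-weil},
\begin{equation}\label{est-tail}
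\frac1\eta\int_{I^\pm}|D_\chi(x)-D_{\chi,K}(x)|^2dx\ll\frac{m^{6/5}}\eta K^{-4/5+2\epsilon}\ll m^{6/5}\eta^{1/10}.
\end{equation}

It remains to evaluate $D_{\chi,K}(x)$. For real $u$ put
\[
F_0(u):=-\sum_{j=1}^q\chi(j)\Bigl(\Bigl\{\frac{u-j}q\Bigr\}-\frac12\Bigr).
\]
This is a step function of period $q$ and mean zero, with jump $\chi(n)$ at each integer $n$. It satisfies
\begin{equation}\label{parity}
F_0(-u)=-\chi(-1)F_0(u)\qquad(u\notin\mathbb Z).
\end{equation}
For $u\ge0$ it differs from $\sum_{n\le u}\chi(n)$ by a constant. Partial summation therefore gives $G(u)=F_0(u)\log u+O(1)$ for $u\ge1$. If $k\equiv b\bmod q$, then $F_0(kx)=F_0(bm+k\xi)$. Hence, summing over the reduced classes $b$,
\[
D_{\chi,K}(x)=\sum_b\overline\chi(b)\sum_{\substack{k\le K\\k\equiv b\bmod q}}\Lambda(k)g_b(k)+O(\ell\log m),
\qquad g_b(u):=\frac{\log u}uF_0(bm+u\xi).
\]

On $[1,K]$ the function $g_b$ has jumps of size $O(u^{-1}\log u)$ at the non-integers $u=j/|\xi|$ with $1\le j\le K|\xi|$. Between the jumps its derivative is $O(u^{-2}\log2u)$. By \eqref{F4} and partial summation, the inner sum equals $\phi(q)^{-1}\int_1^Kg_b(u)\,du$ with an error
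\[
\ll1+\sum_{j\le K|\xi|}(j/|\xi|)^{-1/2+2\epsilon}\ll1+\eta K^{1/2+2\epsilon}\ll1 .
\]
Therefore
\[
D_{\chi,K}(x)=\int_1^K\frac{\log u}uJ(u\xi)\,du+O(\ell\log m),\qquad
J(u):=\frac1{\phi(q)}\sum_b\overline\chi(b)F_0(bm+u).
\]

The function $J$ is bounded, has period $q$ and mean zero, and is constant between consecutive integers. Replacing $b$ by $-b$ and using \eqref{parity}, we find that $J(-u)=-J(u)$ for $u\notin\mathbb Z$. The jump of $J$ at $0$ is $\phi(q)^{-1}\sum_b\overline\chi(b)\chi(bm)=\chi(m)$. These facts force
\[
J(u)=\half\chi(m)\operatorname{sgn}u\qquad(0<|u|<1).
\]
So the range $1\le u\le1/|\xi|$ contributes $\pm\frac14\chi(m)\ell^2+O(\ell)$ to the integral. The function $u\mapsto J(u\xi)$ has a primitive of size $O(1/|\xi|)$, so integration by parts shows that the range $1/|\xi|\le u\le K$ contributes $O(\ell)$. We conclude that
\begin{equation}\label{est-D}
D_{\chi,K}(x)=\pm\tfrac14\chi(m)\ell^2+O(\ell\log m).
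\end{equation}
Insert \eqref{est-A}, \eqref{est-Z}, \eqref{est-tail} and \eqref{est-D} into \eqref{weil}, multiply by $\overline\chi(a)$, and sum over $\chi$. By \eqref{vectors}, this proves the lemma. \qed

\section{Races of weighted primes and of friable integers}\label{sec-other}

\subsection{Proof of Theorem \ref{thm-primes}}

Let $w$ be a singular weight. We now take $G(x)=w(\log x)$ for $x>1$ and $G(x)=0$ otherwise, so that
\[
\widetilde G(s)=W(s):=\int_0^\infty w(u)e^{-su}\,du .
\]
Split the integral at $u=1/|s|$, and integrate the second piece by parts using monotonicity. This gives $W(s)\ll|s|^{\beta-1}$ for $\sigma\ge\frac1{20}$. By Cauchy's formula the same bound holds for $W'(s)$ when $\sigma\ge\frac1{10}$. Thus $G$ is a test function. Let $A$ and $V$ be the vectors \eqref{vectors} formed with this $G$. In particular,
\[
A(x)=\sum_{(k,q)=1}\Lambda(k)G(x/k)\,d_k .
\]

We first relate $V$ to the primes, using the notation from the proof of Lemma \ref{lem-meng}. Let $P(s)=\sum_p\chi(p)p^{-s}=\log L-\frac12N+Q_\omega$. The Mellin transform of $\log x\sum_p\chi(p)G(x/p)$ is
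\[
-W'P-WP'\equiv-W\frac{L'}L+\frac12WN'\equiv\widetilde A_\chi-\frac{\iota_\chi W(\frac12)}{2(s-\frac12)} .
\]
Together with Lemma \ref{lem-weil}, this gives
\begin{equation}\label{prime-formula}
E_w(x):=\frac{\log x}{\sqrt x}\Bigl(\phi(q)\pi_w(x;q,a)-\sum_b\pi_w(x;q,b)\Bigr)_a
\simeq V(\log x)-\frac{W(\frac12)}2\Bigl(\sum_\chi\iota_\chi\chi(a)\Bigr)_a .
\end{equation}

\begin{proof}[Proof of \emph{(i)}]
By \eqref{prime-formula} and Lemma \ref{lem-ap}, it suffices to show that the essential range $\cR$ of $V$ is $\Pi$. The $d_b$ span $\Pi$ and have sum zero, so every vector in $\Pi$ is a positive combination of them. Hence it suffices to prove \eqref{move} for $\lambda>0$.

Fix $v\in\cR$, a reduced class $b$, $\lambda>0$ and $\epsilon>0$. Choose $\delta>0$ with $\beta+2\delta<\frac12$. Prachar's extension \cite{Pra} of a theorem of Selberg states that, under GRH,
\[
\int_X^{2X}\Bigl|\psi(x+h;q,b)-\psi(x;q,b)-\frac h{\phi(q)}\Bigr|^2dx\ll hX\log^2X\qquad(2\le h\le X).
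\]
So for all $x_0$ outside a set of density zero, the interval $(x_0,x_0+x_0^\delta]$ contains a prime $p\equiv b\bmod q$. The condition $\{x_0\}\ge x_0^{-\delta}$ also fails only on a set of density zero. By Lemmas \ref{lem-ap}(i) and \ref{lem-weil}, there are arbitrarily large $x_0$ with both properties and with
\[
|A(x_0)/\sqrt{x_0}-v|<\epsilon .
\]

Let $p<x<p+\frac12$. For every positive integer $k\ne p$ we have $G(x/k)\ll x^\beta$. So the first line of \eqref{def-Z} is $O(x^\beta\log x)$. The integrand there is bounded for $u\le1$, because $w$ is Lipschitz on $[1,\infty)$, and the rest of the integral is $O(\log x)$. Also $G(kx)$ is bounded and monotone in $k$, and $\sum\Lambda(k)\overline\chi(k)/k$ converges. By Abel summation, $D_{\chi,K}(x)\ll1$ uniformly in $K$. Thus, for almost all such $x$,
\begin{equation}\label{near-p}
\sqrt x\,V(\log x)=A(x)+O(x^\beta\log x).
\end{equation}

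Next we compare $A(x)$ with $A(x_0)$. Put $h=\lceil x-x_0\rceil\ll x_0^\delta$. For $h<k<x_0$ we have $1<x/k\le x_0/(k-h)$, and so $G(x/k)\ge G(x_0/(k-h))$. Since also $G(x/k)\le G(x_0/k)$ for all $k<x_0$,
\[
\sum_{k<x_0}|G(x_0/k)-G(x/k)|\le\sum_{x_0-h<k<x_0}G(x_0/k)\ll hx_0^{\beta(1+\delta)}.
\]
Here we used $\{x_0\}\ge x_0^{-\delta}$. Moreover, $\sum_{x_0<k<p}G(x/k)\ll hx^\beta$. Hence
\[
A(x)=A(x_0)+G(x/p)(\log p)\,d_b+O(x_0^{\beta+2\delta}\log x_0).
\]
With \eqref{near-p} we obtain, uniformly for almost all $x\in(p,p+\frac12)$,
\[
V(\log x)=\frac{A(x_0)}{\sqrt{x_0}}+\frac{G(x/p)\log p}{\sqrt x}\,d_b+o(1)\qquad(x_0\to\infty).
\]
As $x$ decreases from $p+\frac12$ to $p$, the coefficient of $d_b$ moves continuously from $o(1)$ to $+\infty$. It is therefore within $\epsilon/|d_b|$ of $\lambda$ on some subinterval. For large $x_0$ we get $|V(\log x)-v-\lambda d_b|<3\epsilon$ almost everywhere on that subinterval. This proves \eqref{move} for $\lambda>0$.
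\end{proof}

\begin{proof}[Proof of \emph{(ii)}]
Here $W(s)=\Gamma(1-\beta)s^{\beta-1}$. Fix $q$ and distinct reduced classes $a,b$. By \eqref{prime-formula} and Lemma \ref{lem-ap}(ii), the difference of the corresponding coordinates of $E_w$ has as its limiting distribution the law of $\Gamma(1-\beta)\Phi_z(\beta)$, where
\[
\Phi_z(\beta):=\sum_\gamma c_\gamma z_\gamma(\half+i\gamma)^{\beta-1}\qquad(z\in\GG).
\]
In this sum $\gamma$ runs over the distinct ordinates together with $0$, and $z_0=1$. The $c_\gamma$ are independent of $\beta$ and satisfy $\sum_{|\gamma-t|\le1}|c_\gamma|\ll\log\tau$. They are not all zero, since the proof of (i) shows that this law has support $\R$.

Now let $\beta$ be complex. The terms with $2^j<|\gamma|\le2^{j+1}$ have a sum of norm $O(j2^{j(\Re\beta-1/2)})$ in $L^2(\GG)$, locally uniformly in $\beta$. By Fubini's theorem, for almost every $z$ the sum of these dyadic blocks converges in $L^2$ on every compact disc in $\Re\beta<\frac12$. It therefore converges locally uniformly to a holomorphic function $\Phi_z$ on that half-plane. This function is not identically zero. Indeed, for $|\nu|<\frac12$,
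\[
\sum_{n\ge0}\Phi_z(-n-1)\nu^n=\sum_\gamma\frac{c_\gamma z_\gamma}{(\frac12+i\gamma)(\frac12+i\gamma-\nu)},
\]
and the right side is a meromorphic function of $\nu$ with at least one pole.

So for each $\beta_0\in(0,\frac12)$, almost every $\Phi_z$ has only finitely many zeros in $[0,\beta_0]$. Suppose that $\{z:\Phi_z(\beta)=0\}$ had measure at least $\epsilon>0$ for an infinite sequence of distinct $\beta\in[0,\beta_0]$. Then the points lying in infinitely many of these sets would form a set of measure at least $\epsilon$, a contradiction. Hence $\{z:\Phi_z(\beta)=0\}$ is null for all but countably many $\beta\in(0,\frac12)$.

Take the union of the exceptional sets over all $q$, $a$ and $b$. For every other $\beta$, the limiting distribution of $E_w$ gives no mass to the boundary of any region $\{v\in\Pi:v_{a_1}>\dots>v_{a_r}\}$. So all the logarithmic densities exist, and they are positive by (i).
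\end{proof}

\noindent\textbf{Remark.} For $w=1$ the coefficient of $d_b$ in the proof of (i) is at most $\log p/\sqrt p$, so it cannot reach a fixed $\lambda$. This is the only step that fails for the classical prime number race.

\subsection{Friable integers}

Our last result concerns an unweighted counting function. Let $\Psi(x,y;a)$ be the number of $n\le x$ with $n\equiv a\bmod q$ that have no prime factor greater than $y$.

\begin{theorem}\label{thm-friable}
Assume GRH, and fix $\frac12\le\theta<1$. For distinct reduced classes $a_1,\dots,a_r$ modulo $q$, the set of $x$ with
\[
\Psi(x,x^\theta;a_1)>\dots>\Psi(x,x^\theta;a_r)
\]
has positive lower density if $B(a_1)\ge\dots\ge B(a_r)$, and it has density zero otherwise.
\end{theorem}

\begin{proof}
Put $F(u)=\sum_{n\le u}\chi(n)$. An integer $n\le x$ has at most one prime factor greater than $x^\theta$. So the sum of $\chi(n)$ over the $n\le x$ with no such factor equals
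\begin{equation}\label{friable}
F(x)-\psi_\omega(x,\chi)+R(x),\qquad\text{where}\quad R(x):=\sum_{p\le x^\theta}\chi(p)F(x/p).
\end{equation}
Let $X\le x\le2X$, and put $Y=(2X)^\theta$ and $c=1/\log X$. Detect the condition $p\le x^\theta$ by Perron's formula, with cutoff $\lfloor x^\theta\rfloor+\frac12$ and height $X^3$. This gives
\[
R(x)\ll1+\int_{c-iX^3}^{c+iX^3}|R_\nu(x)|\,\frac{|d\nu|}{|\nu|},\qquad
R_\nu(x):=\sum_{p\le Y}\chi(p)p^{-\nu}F(x/p).
\]
By \eqref{F2}, \eqref{F4} and partial summation, on $\sigma=\frac1{10}$ we have
\[
\widetilde R_\nu(s)=\frac{L(s,\chi)}s\sum_{p\le Y}\frac{\chi(p)}{p^{s+\nu}}\ll\tau^{-3/5+\epsilon}Y^{2/5}X^\epsilon .
\]
Thus $\|R_\nu\|_*\ll Y^{2/5}X^\epsilon$, and Minkowski's inequality gives
\[
\int_X^{2X}|R(x)|^2dx\ll X^{2-4(1-\theta)/5+3\epsilon}.
\]
Hence $(F(x)+R(x))\log^2x/\sqrt x\simeq0$. By \eqref{friable} and Lemma \ref{lem-meng}, the functions $\Psi(x,x^\theta;a)$ satisfy \eqref{def-E} with $\kappa=1$ and with an error vector $\simeq-V(\log x)$, where $V$ is the function of Section \ref{sec-proof}. The essential range of $-V$ is $\Pi$. So Lemma \ref{lem-ap} and the proof of Theorem \ref{thm-race} give the result.
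\end{proof}

\end{document}
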